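\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\tM}{\tilde{\cM}}
\newcommand{\tal}{\tilde{\alpha}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\oInt}{\overline{\mathrm{Int}}}
\newcommand{\Proof}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

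\title{A direct proof of the classification of outer actions of discrete amenable groupoids\\ on injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Masuda's classification of outer actions of discrete amenable groupoids on injective factors. The groupoid is treated as a whole, and no classification of group actions, Rohlin theorem or cohomology theorem is assumed. The main tool is a Rohlin type theorem, which we obtain from the central limit theorem and a random ordering.
\end{abstract}

\section{Introduction}\label{sec:intro}

Actions of discrete amenable groups on injective factors were classified in a series of works beginning with Connes \cite{Co75}, Jones \cite{J} and Ocneanu \cite{Oc} and ending with Katayama, Sutherland and Takesaki \cite{KtST}. Outer actions, or $G$-kernels, on type III factors were classified by Katayama and Takesaki \cite{KtT}. Masuda \cite{M07}, \cite{M13} later found proofs independent of the type, based on the Evans--Kishimoto intertwining argument \cite{EK}.

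Groupoid actions entered the subject with Jones--Takesaki \cite{JT} and Sutherland--Takesaki \cite{ST}. Masuda \cite[Theorem 2.2]{M20} classified outer actions of ergodic amenable groupoids. His proof splits the groupoid into its isotropy groups and its equivalence relation by means of \cite{CFW}. It applies a refinement of the classification in \cite{M13} to each isotropy group, proves that the resulting self-conjugacies are approximately inner, and joins the two parts by Sutherland's cohomology lemma \cite{Su}. The work of Popa, Shlyakhtenko and Vaes \cite{PSV} and Chakraborty's proof of the centrally free case \cite{Ch} also pass through the isotropy groups. All these arguments rest on Ocneanu's Rohlin theorem.

In this paper we prove Masuda's theorem without any of these steps. Apart from standard facts on cores, direct integrals and ultraproducts, we use one theorem on operator algebras, which the earlier proofs also need: the description of the approximately inner and the centrally trivial automorphisms of an injective factor (Theorem \ref{thm:single}). Ergodicity and freeness are not assumed. Two points make the proof short.

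The first is a direct proof of a Rohlin type theorem for the whole groupoid. Normalized sums of independent copies of central sequences commute in the limit. This gives an invariant abelian algebra of central sequences with the smallest possible stabilizers. On its spectrum, a random ordering turns Reiter functions into Rohlin projections.

The second is that we regard the unitaries implementing the centrally trivial part as a component of the action. The theorem then says that a certain Polish group acts transitively. One sum over the Rohlin projections shows that the orbits are dense, a second one gives a local statement, and a back-and-forth lemma without estimates finishes the proof.

Several ideas are borrowed. The scheme of approximation followed by intertwining, the normalization in Step 1 of Lemma \ref{lem:dense}, and the importance of matching the implementing unitaries come from \cite{M13} and \cite{M20}. The two sums are the Shapiro type formulas of \cite{Oc}. Lemma \ref{lem:baf} is an abstract form of intertwining, close to the arguments around Effros' theorem \cite{An}. The limit in Lemma \ref{lem:gauss} is the tracial case of the noncommutative central limit theorem \cite{GW}. Independent central copies and limits of moments are also used, for another purpose, in \cite{Ga}. Lemma \ref{lem:select} is a consequence of \cite{CFW} (compare \cite[Theorem 3.1]{BT}); our proof of it uses Broder's min-wise sampling \cite{Br}.

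In \S\ref{sec:pre} we recall the invariants and state the theorem. In \S\ref{sec:group} we pass to a countable group acting on the direct integral. The Rohlin type theorem is proved in \S\ref{sec:rohlin}, and the classification in \S\ref{sec:class}. The construction of model actions in \cite{M20} is a separate result, which we neither use nor reprove.

\section{Preliminaries on outer actions of groupoids}\label{sec:pre}

Factors have separable preduals. Automorphism groups carry the $u$-topology, and unitary groups the strong topology. For a von Neumann algebra $\cR$, let $\tilde{\cR}$ be its core and $\theta$ the dual flow, so that $\tilde{\cR}^\theta=\cR$. An isomorphism $\sigma$ has a canonical extension $\tilde\sigma$ to the cores \cite{HS}. It commutes with $\theta$, depends functorially and continuously on $\sigma$, and equals $\Ad v$ if $\sigma=\Ad v$. Its restriction to the center is $\md(\sigma)$.

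A bounded sequence $(a_j)$ in $\cR$ is \emph{centralizing} if $\|[a_j,\psi]\|\to0$ for all $\psi\in\cR_*$. An automorphism $\sigma$ is \emph{centrally trivial} if $\sigma(a_j)-a_j\to0$ $*$-strongly for all such sequences. Injectivity is used only through the following result, which is trivial in type I.

\begin{thm}[{\cite{Co75}, \cite{Co76}, \cite[Theorem 1]{KwST}}]\label{thm:single}
Let $\cR$ be an injective factor and $\sigma\in\Aut(\cR)$. Then $\sigma\in\oInt(\cR)$ if and only if $\md(\sigma)=\id$, and $\sigma$ is centrally trivial if and only if $\tilde\sigma$ is inner.
\end{thm}

Let $\cG$ be a discrete measured groupoid with source $s$, range $r$, unit space $X$ and quasi-invariant probability measure $\nu$. We put $\cG^x=r^{-1}(x)$ and give $\cG$ the integral over $\nu$ of the counting measures on the sets $\cG^x$. Amenability is equivalent to Reiter's condition \cite[Proposition 3.2.14]{AR}: there are measurable families of probability measures $p_j^x$ on $\cG^x$ such that
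\begin{equation}\label{eq:reiter}
\lim_{j\to\infty}\int_{\cG}\xi(g)\,\|g\cdot p_j^{s(g)}-p_j^{r(g)}\|_1\,dg=0,\qquad \xi\in L^1(\cG).
\end{equation}

Fix a measurable family $\{\cM(x)\}_{x\in X}$ of injective factors, and let $\cC(x)$ be the center of $\tM(x)$. All families below are measurable, and identities hold almost everywhere. Cochains are normalized, that is, equal to $1$ when an argument is a unit.

\begin{df}
An outer action with $\mathbb{T}$-valued $3$-cocycle $c$ consists of isomorphisms $\alpha_g:\cM(s(g))\to\cM(r(g))$ and unitaries $w(g,h)\in\cM(r(g))$ with
\begin{gather}
\alpha_g\alpha_h=\Ad w(g,h)\circ\alpha_{gh},\label{eq:act}\\
\alpha_g(w(h,k))\,w(g,hk)=c(g,h,k)\,w(g,h)\,w(gh,k).\label{eq:c}
\end{gather}
Two outer actions $(\alpha,w_\alpha)$ and $(\beta,w_\beta)$ are strongly cocycle conjugate if there are $\sigma_x\in\oInt(\cM(x))$ and a cochain $v_g\in\cU(\cM(r(g)))$ with
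\[
\Ad v_g\circ\alpha_g=\sigma_{r(g)}\beta_g\sigma_{s(g)}^{-1},\qquad
v_g\alpha_g(v_h)w_\alpha(g,h)v_{gh}^*=\sigma_{r(g)}(w_\beta(g,h)).
\]
\end{df}

Let $\cN$ be the normal subgroupoid of those $n$ for which $s(n)=r(n)$ and $\tal_n$ is inner. Choose a cochain $u(n)\in\cU(\tM(r(n)))$ with $\tal_n=\Ad u(n)$. For $m,n\in\cN$, $g\in\cG$ and $t\in\mathbb{R}$, unitaries $d,\mu,\lambda$ in the algebras $\cC(x)$ are defined by
\begin{gather}
\theta_t(u(n))=d(n,t)\,u(n),\label{eq:d}\\
u(m)u(n)=\mu(m,n)\,w(m,n)\,u(mn),\label{eq:mu}\\
\tal_g(u(g^{-1}ng))=\lambda(n,g)\,w(g,g^{-1}ng)\,w(n,g)^*\,u(n).\label{eq:lambda}
\end{gather}
The characteristic invariant $\chi(\alpha)$ is the class of $(\lambda,\mu,d)$ modulo the changes caused by multiplying $u$ by a central cochain. Put $\Inv(\alpha)=(\cN,\md(\alpha),\chi(\alpha))$.

\begin{thm}[Masuda]\label{thm:main}
Let $\cG$ be an amenable discrete measured groupoid. Two outer actions $\alpha$ and $\beta$ of $\cG$ on $\{\cM(x)\}$ with the same $3$-cocycle are strongly cocycle conjugate if and only if $\Inv(\alpha)=\Inv(\beta)$.
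\end{thm}

We call $\bal=(\alpha,w,u)$ a \emph{marked action}, and $(c,\cN,\md(\alpha),\lambda,\mu,d)$ its \emph{data}. Two outer actions with the same $c$ have the same invariant exactly when they admit markings with the same data. For $v$ and $\sigma$ as in the definition, put
\begin{align*}
v\cdot\bal&=\bigl(\Ad v_g\circ\alpha_g,\ \ v_g\alpha_g(v_h)w(g,h)v_{gh}^*,\ \ v_nu(n)\bigr),\\
\sigma\cdot\bal&=\bigl(\sigma_{r(g)}\alpha_g\sigma_{s(g)}^{-1},\ \ \sigma_{r(g)}(w(g,h)),\ \ \tilde\sigma_{r(n)}(u(n))\bigr).
\end{align*}

\begin{lem}\label{lem:data}
Both $v\cdot\bal$ and $\sigma\cdot\bal$ are marked actions with the same data as $\bal$.
\end{lem}
\Proof For $\sigma$ this holds because $\tilde\sigma_x$ commutes with $\theta$ and fixes $\cC(x)$. For $v$, it is clear that $\cN$, $\md(\alpha)$, \eqref{eq:act} and \eqref{eq:d} are preserved. On passing to $v\cdot\bal$, both sides of \eqref{eq:c}, \eqref{eq:mu} and \eqref{eq:lambda} are transformed by
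\[
a\mapsto v_g\alpha_g(v_h)\alpha_g\alpha_h(v_k)\,a\,v_{ghk}^*,\qquad
a\mapsto v_m\alpha_m(v_n)\,a,\qquad
a\mapsto v_g\alpha_g(v_{g^{-1}ng})\,a\,v_g^*,
\]
respectively. \eop

This proves the ``only if'' part of Theorem \ref{thm:main}. The ``if'' part is contained in the next statement, which we prove in \S\ref{sec:class}.

\begin{thm}\label{thm:marked}
Let $\cG$ be amenable. If marked actions $\bal$ and $\bbe$ have the same data, then $v\cdot\bal=\sigma\cdot\bbe$ for some $v$ and $\sigma$.
\end{thm}

\section{Preparation on the direct integral}\label{sec:group}

\subsection{Passage to a countable group}

As in \cite{FM}, $\cG$ is the union of a countable group $\Gamma$ of Borel bisections with source and range $X$. Indeed, by the Lusin--Novikov theorem, $\cG$ is a countable union of bisections which either consist of loops or have disjoint source and range. Each of them is completed by adding units, and in the second case its inverse.

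The group $\Gamma$ acts on $X$. Let $\Gamma\ltimes X$ be the transformation groupoid, where $(x,g)$ is an arrow from $g^{-1}x$ to $x$. Let $\rho(x,g)$ be the element of $g$ with range $x$. Then $\rho:\Gamma\ltimes X\to\cG$ is a surjective homomorphism.

It suffices to prove Theorem \ref{thm:marked} for the pullbacks of $\bal$ and $\bbe$ under $\rho$. To see this, suppose that $v\cdot\bal=\sigma\cdot\bbe$ on $\Gamma\ltimes X$, and that $\rho(n)$ is a unit. For both pullbacks, $n$ acts as the identity, $u(n)=1$ and $w(n,g)=1$. The third component of the equation gives $v_n=1$, and the second then gives $v_{ng}=v_g$. Thus $v$ descends to $\cG$.

From now on we work on $\Gamma\ltimes X$ and write $\cN$ for $\rho^{-1}(\cN)$. This groupoid need not be amenable. The amenability of $\cG$ will be used only in Lemma \ref{lem:select}.

Put $\cM=\int^\oplus\cM(x)\,d\nu$. Its center is $Z=L^\infty(X)$, and its core is $\int^\oplus\tM(x)\,d\nu$. For $g,h\in\Gamma$, a marked action gives $\alpha_g\in\Aut(\cM)$ and $w(g,h)\in\cU(\cM)$ by
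\[
\alpha_g(a)(x)=\alpha_{(x,g)}(a(g^{-1}x)),\qquad w(g,h)(x)=w\bigl((x,g),(g^{-1}x,h)\bigr).
\]
They satisfy \eqref{eq:act} and \eqref{eq:c}, now with $c(g,h,k)\in\cU(Z)$. For $n\in\Gamma$, let $z_n\in Z$ be the indicator of $X_n=\{x\mid (x,n)\in\cN\}$. The marking gives unitaries $u(n)\in\tM z_n$. Put $z(k,h)=z_{kh^{-1}}$. Since $\cN$ is a normal subgroupoid,
\[
z(k,h)=z(h,k),\qquad \alpha_h(z_n)=z(hn,h).
\]
We say that $a=b$ \emph{on} a projection $e$ if $ea=eb$.

Let $\cA$ be the set of all marked actions of $\Gamma\ltimes X$ with the given data. It is a metrizable space under the convergence of each $\alpha_g$, $w(g,h)$ and $u(n)$. Put
\[
C^1=\{v:\Gamma\to\cU(\cM)\mid v_1=1\},\qquad P=C^1\rtimes\oInt(\cM).
\]
The Polish group $P$ acts continuously on $\cA$ by $(v,\sigma)\cdot\bal=v\cdot(\sigma\cdot\bal)$. \emph{We have to show that this action is transitive.}

Here we used that each $\sigma\in\oInt(\cM)$ is a field of approximately inner automorphisms. This follows from the formula $\|\psi\|=\int\|\psi_x\|\,d\nu$ on $\cM_*$, applied to countably many $\psi$ whose values are dense in almost every $\cM(x)_*$. If a sequence of automorphisms fixing $Z$ converges, or a sequence in $\cM$ is centralizing, then a subsequence has the same property in almost every fiber. In the opposite direction, these properties pass from the fibers to $\cM$ by dominated convergence.

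We shall also use the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}. It says that if a Borel condition has a solution for every value of a parameter, then a solution can be chosen measurably.

\subsection{Central sequences}

Fix a free ultrafilter $\omega$ on $\mathbb{N}$ and a faithful normal state $\varphi=\int^\oplus\varphi_x\,d\nu$ with $\varphi_x(1)=1$. Let $\cM^\omega$ be the ultraproduct and $\cM_\omega\subset\cM'\cap\cM^\omega$ the algebra of $\omega$-centralizing sequences. We recall some facts from \cite[Chapter 5]{Oc}, none of which requires $\cM$ to be a factor.

The weak limit along $\omega$ is a faithful normal conditional expectation $\tau:\cM^\omega\to\cM$. It restricts to a $Z$-valued trace on $\cM_\omega$. We write $\tr=\varphi\circ\tau$ on $\cM_\omega$, and $\|\cdot\|_2$ for the associated norm. If $U^j\in\cU(\cM)$ and $\Ad U^j\to\sigma$, then $U=(U^j)$ belongs to $\cM^\omega$, and $\Ad U$ extends $\sigma$ and preserves $\cM_\omega$. If $\sigma=\id$, then $U\in\cM_\omega$. Unitaries of $\cM_\omega$ have representing sequences of unitaries.

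Fix $\bal\in\cA$. Each $\alpha_g$ extends to $\cM^\omega$ and commutes with $\tau$. By \eqref{eq:act}, $\alpha$ is a genuine action of $\Gamma$ on $\cM_\omega$. Passing to sufficiently fast subsequences gives the reindexation lemma \cite[Lemma 5.3]{Oc}:
\begin{itemize}
\item[(R)] Let $Z\subset A\subset\cM_\omega$ and $D\subset\cM^\omega$ be countably generated von Neumann algebras, with $A$ invariant under $\Gamma$. There is an equivariant normal embedding $\Phi:A\to D'\cap\cM_\omega$ which is the identity on $Z$ and satisfies $\tau(b\Phi(a))=\tau(b)\tau(a)$ for $a\in A$, $b\in D$.
\end{itemize}

\begin{lem}\label{lem:fiber}
Let $g\in\Gamma$ and $X'_g=\{x\mid gx=x\}\setminus X_g$.\\
$(1)$ $\alpha_g$ is the identity on $\cM_\omega z_g$.\\
$(2)$ There is a self-adjoint $a_g\in\cM_\omega$ such that $\tau(a_g)=0$, and $\tau\bigl((\alpha_g(a_g)-a_g)^2\bigr)>0$ almost everywhere on $X'_g$.
\end{lem}
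\Proof By Theorem \ref{thm:single}, $\alpha_{(x,g)}$ is centrally trivial for $x\in X_g$, and is not for $x\in X'_g$.

(1) Otherwise we can extract a centralizing sequence $(b_j)$ in $\cM z_g$ for which $\alpha_g(b_j)-b_j$ stays outside a $*$-strong neighborhood of $0$. A subsequence is centralizing in almost every fiber. Central triviality and dominated convergence give a contradiction.

(2) For $x\in X'_g$ there is a centralizing sequence of self-adjoint contractions $b_j(x)\in\cM(x)$ such that
\[
\varphi_x\bigl((\alpha_{(x,g)}(b_j(x))-b_j(x))^2\bigr)
\]
converges to a positive number. These are Borel conditions, so we can choose the sequence measurably in $x$. Put $b_j(x)=0$ outside $X'_g$. By dominated convergence, $b=(b_j)$ is in $\cM_\omega$, and $\tau((\alpha_g(b)-b)^2)$ is the above limit on $X'_g$. Since $\alpha_g$ fixes $\tau(b)$, we can take $a_g=b-\tau(b)$. \eop

\section{A Rohlin type theorem}\label{sec:rohlin}

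We keep $\bal\in\cA$ fixed. Let $B$ be a countably generated, $\Gamma$-invariant, abelian von Neumann algebra with $Z\subset B\subset\cM_\omega$. Then $(B,\tr)=L^\infty(Y,\hat\nu)$ for a standard probability space with a nonsingular action of $\Gamma$. The inclusion of $Z$ gives an equivariant map $\pi:Y\to X$ with $\pi_*\hat\nu=\nu$.

\begin{lem}\label{lem:gauss}
We can choose $B$ so that, for almost every $y\in Y$ and every $g\in\Gamma$, we have $gy=y$ if and only if $\pi(y)\in X_g$.
\end{lem}
\Proof Let $\Lambda$ be the countable additive group generated by the elements $\alpha_h(a_g)$, $g,h\in\Gamma$. Let $A$ be the von Neumann algebra generated by $Z$ and $\Lambda$. Repeated use of (R) gives equivariant embeddings $\Phi_1,\Phi_2,\dots$ of $A$ into $\cM_\omega$, with commuting ranges, such that $\tau(\Phi_1(b_1)\cdots\Phi_j(b_j))=\tau(b_1)\cdots\tau(b_j)$. For $a\in\Lambda$ put
\[
W_j(a)=\prod_{l=1}^j\Phi_l\bigl(e^{ia/\sqrt j}\bigr).
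\]
Then $\alpha_g(W_j(a))=W_j(\alpha_g(a))$ and $W_j(-a)=W_j(a)^*$. Let $b_1,\dots,b_k\in\Lambda$ have sum $b$. Since $\tau$ is a trace which vanishes on $\Lambda$, Taylor's formula gives
\begin{align*}
\tau\bigl(W_j(b_1)\cdots W_j(b_k)\bigr)
&=\tau\bigl(e^{ib_1/\sqrt j}\cdots e^{ib_k/\sqrt j}\bigr)^j\\
&=\Bigl(1-\frac{\tau(b^2)}{2j}+O(j^{-3/2})\Bigr)^j\longrightarrow e^{-\tau(b^2)/2}
\end{align*}
in the norm of $Z$. The case of three elements with sum zero shows that $\|W_j(a)W_j(b)-W_j(a+b)\|_2\to0$ for all $a,b\in\Lambda$.

A diagonal argument now gives unitaries $W(a)\in\cM_\omega$, $a\in\Lambda$, with
\[
W(a)W(b)=W(a+b),\quad \alpha_g(W(a))=W(\alpha_g(a)),\quad \tau(W(a))=e^{-\tau(a^2)/2}.
\]
Indeed, as $\cM_*$ is separable, these relations and membership in $\cM_\omega$ say that countably many scalar error terms tend to zero along $\omega$. Take unitary representing sequences of all the $W_j(a)$. For each $j$, choose an index at which the first $j$ error terms for $W_j$ are within $1/j$ of their limits along $\omega$. The entries at that index are the $j$-th entries of the $W(a)$.

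Let $B$ be generated by $Z$ and $W(\Lambda)$. It is abelian and invariant. If $\pi(y)\in X_g$, then $gy=y$ by Lemma \ref{lem:fiber}(1). If $g$ moves $\pi(y)$, then it moves $y$. It remains to consider $\pi^{-1}(X'_g)$. Put $b=\alpha_g(a_g)-a_g$. The function $W(b)=\alpha_g(W(a_g))W(a_g)^*$ equals $1$ at the fixed points of $g$. The indicator $e$ of $\{W(b)=1\}$ is the strong limit of the averages of the powers $W(b)^j=W(jb)$. Hence
\[
\tau(e)=\lim_{J\to\infty}\frac1J\sum_{j=1}^Je^{-j^2\tau(b^2)/2},
\]
which vanishes on $X'_g$. So almost no point over $X'_g$ is fixed by $g$. \eop

\begin{lem}\label{lem:select}
For a finite set $F\subset\Gamma$ and $\varepsilon>0$, there is a measurable map $f:Y\to Y$ such that $f(y)\in\Gamma y$ and
\[
\hat\nu\{y\mid f(g^{-1}y)\ne f(y)\}<\varepsilon,\qquad g\in F.
\]
\end{lem}
\Proof Take $\delta>0$ with $2|F|\delta<\varepsilon$. Let $x=\pi(y)$. Since $\ker\rho\subset\cN$, Lemma \ref{lem:gauss} shows that $\rho(x,h)\mapsto h^{-1}y$ is a well-defined map $\cG^x\to\Gamma y$. Push the measures in \eqref{eq:reiter} forward by these maps. We obtain probability measures $p_y$ on $\Gamma y$ with $\int\|p_{g^{-1}y}-p_y\|_1\,d\hat\nu<\delta$ for $g\in F$.

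For $K\in\mathbb{N}$, consider the finite sets
\[
S(y)=\{(y',l)\in\Gamma y\times\mathbb{N}\mid 1\le l\le Kp_y(y')\},
\]
replacing $S(y)$ by $\{(y,1)\}$ if it is empty. As $K\to\infty$, we have $|S(y)|/K\to1$ and $|S(y)\triangle S(g^{-1}y)|/K\to\|p_y-p_{g^{-1}y}\|_1$. So we can fix $K$ such that, for each $g\in F$, the function
\[
\Delta_g(y)=\frac{|S(y)\triangle S(g^{-1}y)|}{|S(y)\cup S(g^{-1}y)|}
\]
has integral less than $\delta$.

Given a finite Borel partition of $Y\times\mathbb{N}$, call $y$ \emph{good} if the points of $S(y)\cup\bigcup_{g\in F}S(g^{-1}y)$ lie in distinct pieces. Some increasing sequence of finite partitions separates points. Hence we can fix a partition for which the good points have measure greater than $1-\delta$.

Order the pieces uniformly at random. If the first piece meeting $S(y)$ contains exactly one point $(y',l)$ of $S(y)$, put $f(y)=y'$. Otherwise put $f(y)=y$. For good $y$, we have $f(g^{-1}y)=f(y)$ whenever the first point of $S(y)\cup S(g^{-1}y)$ belongs to both sets. This fails with probability $\Delta_g(y)$. Therefore the expectation of $\sum_{g\in F}\hat\nu\{y\mid f(g^{-1}y)\ne f(y)\}$ is at most $2|F|\delta<\varepsilon$, and some ordering gives the desired $f$. \eop

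\begin{thm}\label{thm:rohlin}
Let $F\subset\Gamma$ be finite, $\varepsilon>0$, and $D\subset\cM^\omega$ a countable set of unitaries. Then some $\Gamma$-invariant abelian von Neumann subalgebra of $D'\cap\cM_\omega$ contains a partition of unity $\{E_h\}_{h\in\Gamma}$ and projections $e_g$, $g\in F$, such that
\begin{equation}\label{eq:rohlin}
\tr(1-e_g)<\varepsilon,\qquad e_gE_k\alpha_g(E_h)\le z(k,gh),\qquad g\in F,\ \ h,k\in\Gamma.
\end{equation}
\end{thm}
\Proof Take $f$ as in Lemma \ref{lem:select}, and write $f(y)=\kappa(y)^{-1}y$ with a measurable map $\kappa:Y\to\Gamma$. Let $E_h\in B$ be the indicator of $\{\kappa=h\}$, and $e_g$ that of $\{y\mid f(g^{-1}y)=f(y)\}$. On the support of $e_gE_k\alpha_g(E_h)$ we have $k^{-1}y=(gh)^{-1}y$. Thus $\pi(y)\in X_{k(gh)^{-1}}$ by Lemma \ref{lem:gauss}, which proves \eqref{eq:rohlin}. Finally, move $B$ into $D'\cap\cM_\omega$ by (R). \eop

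\section{Classification}\label{sec:class}

We apply Theorem \ref{thm:rohlin} twice. Each time we use that a unitary $a\in\cM_\omega$ which equals $1$ on a projection $e\in\cM_\omega$ satisfies $\|a-1\|_2\le2\tr(1-e)^{1/2}$.

\begin{lem}\label{lem:dense}
For every $\bal\in\cA$, the set $C^1\cdot\bal$ is dense in $\cA$.
\end{lem}
\Proof Let $\bal=(\alpha,w_\alpha,u_\alpha)$, and let $\bbe=(\beta,w_\beta,u_\beta)\in\cA$.

\smallskip
\emph{Step 1: approximation of everything except $w_\beta$.}
In this step the letters denote arrows of $\Gamma\ltimes X$, and $m,n\in\cN$. Using an enumeration of $\Gamma$, choose a measurable set $T$ which contains the units and meets each coset $\cN g$ once. Since $\md(\alpha)=\md(\beta)$, Theorem \ref{thm:single} and measurable selection give unitaries $U^j_q$, $q\in T$, equal to $1$ on the units, with $\Ad U^j_q\circ\alpha_q\to\beta_q$. Extend $U^j$ to all arrows by
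\[
U^j_{nq}=w_\beta(n,q)^*\,u_\beta(n)\,U^j_q\,u_\alpha(n)^*\,w_\alpha(n,q).
\]
By \eqref{eq:d} this unitary is fixed by $\theta$, so it lies in $\cM(r(q))$. Put $(\alpha^j,w^j,u^j)=U^j\cdot\bal$. The definition gives $u^j=u_\beta$, hence $\alpha^j_n=\beta_n$, and also $w^j(n,q)=w_\beta(n,q)$.

Now $U^j\cdot\bal$ and $\bbe$ satisfy \eqref{eq:act}--\eqref{eq:lambda} with the same data, and we compare these relations in turn. Relation \eqref{eq:mu} gives $w^j(m,n)=w_\beta(m,n)$. Relation \eqref{eq:c} for $(m,n,q)$ then gives $w^j(m,nq)=w_\beta(m,nq)$. Relation \eqref{eq:act} for $(n,q)$ gives $\alpha^j_{nq}\to\beta_{nq}$. Finally, \eqref{eq:lambda} and the continuity of the canonical extension give $w^j(g,g^{-1}ng)\to w_\beta(g,g^{-1}ng)$. Thus, for all arrows for which the expressions are defined,
\begin{equation}\label{eq:step1}
u^j=u_\beta,\quad \alpha^j_g\to\beta_g,\quad w^j(n,g)=w_\beta(n,g),\quad w^j(g,n)\to w_\beta(g,n).
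\end{equation}

\smallskip
\emph{Step 2: the remaining $2$-cocycle.}
From now on the letters denote elements of $\Gamma$. We have $\alpha^j_g\to\beta_g$ in $\Aut(\cM)$. Hence $U_g=(U^j_g)$ lies in $\cM^\omega$, and $\gamma_g=\Ad U_g\circ\alpha_g$ restricts to $\beta_g$ on $\cM$. By \eqref{eq:act}, $\Ad w^j(g,h)\to\Ad w_\beta(g,h)$, so that
\[
\zeta(g,h)=\bigl(w_\beta(g,h)w^j(g,h)^*\bigr)_j\in\cU(\cM_\omega).
\]
Both $(\gamma,\zeta^*w_\beta)$ and $(\beta,w_\beta)$ satisfy \eqref{eq:c} with the same $c$. Since $\zeta$ commutes with $\cM$, it follows that
\begin{equation}\label{eq:zeta}
\zeta(g,hl)\,\gamma_g(\zeta(h,l))=\zeta(gh,l)\,\zeta(g,h).
\end{equation}
By \eqref{eq:step1}, $\zeta(n,l)=1$ on $z_n$, and $\zeta(g,n)=1$ on $\alpha_g(z_n)$. Take $l=n=h^{-1}k$ in \eqref{eq:zeta} and multiply by $\alpha_{gh}(z_n)$. This gives
\begin{equation}\label{eq:zetaN}
\zeta(g,k)=\zeta(g,h)\quad\text{on }\alpha_g(z(k,h)).
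\end{equation}

\smallskip
\emph{Step 3: removal of $\zeta$.}
Apply Theorem \ref{thm:rohlin} with $D$ consisting of all $U_g$ and $\zeta(g,h)$. Define unitaries in $\cM_\omega$ by
\[
v_g=\sum_{l\in\Gamma}\alpha_g(E_l)\,\zeta(g,l).
\]
Then $v_1=1$, and $v_n=1$ on $z_n$. Since $U_g$ commutes with the translates of the $E_l$,
\[
v_g\gamma_g(v_h)=\sum_{k,l}\alpha_g\bigl(E_k\alpha_h(E_l)\bigr)\,\zeta(g,k)\,\gamma_g(\zeta(h,l)).
\]
Let $g,h\in F$. On $\alpha_g(e_h)$, relations \eqref{eq:rohlin} and \eqref{eq:zetaN} allow us to replace $\zeta(g,k)$ by $\zeta(g,hl)$. By \eqref{eq:zeta}, the sum then becomes $v_{gh}\zeta(g,h)$. Hence
\[
\eta(g,h):=v_g\gamma_g(v_h)\zeta(g,h)^*v_{gh}^*=1\quad\text{on }\alpha_g(e_h).
\]
As $\tr\circ\alpha_g$ is normal, $\|\eta(g,h)-1\|_2$ is as small as we wish when $\varepsilon$ is small.

Represent $v$ by a sequence $v^j\in C^1$, and consider $(v^jU^j)\cdot\bal$ as $j\to\omega$. Its first component tends to $\beta$, because $v_g\in\cM_\omega$. Its third component $v^j_nu_\beta(n)$ tends to $u_\beta(n)$. Its second component represents $w_\beta(g,h)\eta(g,h)$, so its distance from $w_\beta(g,h)$ in the norm $\varphi(a^*a)^{1/2}$ tends to $\|\eta(g,h)-1\|_2$. Since $F$ and $\varepsilon$ are arbitrary, $C^1\cdot\bal$ meets every neighborhood of $\bbe$. \eop

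\begin{lem}\label{lem:local}
Let $\bal\in\cA$, and let $O$ be a neighborhood of $1$ in $P$. Then $\overline{O\cdot\bal}$ is a neighborhood of $\bal$.
\end{lem}
\Proof We show that $O\cdot\bal$ contains all points of $C^1\cdot\bal$ near $\bal$. By Lemma \ref{lem:dense} this is enough. Suppose to the contrary that $v^j\in C^1$, $v^j\cdot\bal\notin O\cdot\bal$ and $v^j\cdot\bal\to\bal$. The convergence of the three components says, in turn, that
\[
v_g:=(v_g^j)\in\cM_\omega,\qquad v_g\alpha_g(v_h)=v_{gh},\qquad v_n=1\ \text{ on }z_n.
\]
Therefore $v_{hn}=v_h$ on $\alpha_h(z_n)$, that is, $v_k=v_h$ on $z(k,h)$.

Apply Theorem \ref{thm:rohlin} with $D=\{v_g\}_{g\in\Gamma}$, and put $W=\sum_hE_hv_h\in\cU(\cM_\omega)$. For $g\in F$, \eqref{eq:rohlin} gives
\[
e_gv_g\alpha_g(W)=\sum_{k,h}e_gE_k\alpha_g(E_h)v_{gh}=\sum_{k,h}e_gE_k\alpha_g(E_h)v_k=e_gW.
\]
So $\|v_g\alpha_g(W)W^*-1\|_2\le2\sqrt\varepsilon$.

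Represent $W$ by unitaries $W^j$, and put $\bar v^j_g=v^j_g\alpha_g(W^j)W^{j*}$. We have $\Ad W^j\to\id$ along $\omega$. Hence, if $F$ is large and $\varepsilon$ is small, then $(\bar v^j,\Ad W^j)\in O$ for some $j$. On the other hand, conjugation by $\Ad W^j$ has the same effect on all three components of $\bal$ as the cochain $g\mapsto W^j\alpha_g(W^{j*})$. Thus $(\bar v^j,\Ad W^j)\cdot\bal=v^j\cdot\bal$, a contradiction. \eop

\begin{lem}\label{lem:baf}
Let a Polish group $P$ act continuously on a metrizable space. Suppose that every orbit is dense, and that $\overline{Oa}$ is a neighborhood of $a$ for every point $a$ and every neighborhood $O$ of $1$. Then the action is transitive.
\end{lem}
\Proof Fix points $a,b$ and a complete metric on $P$. For an open set $O\subset P$, let $[O]_a$ be the interior of $\overline{Oa}$. The second assumption, applied at the points $pa$ with $p\in O$, gives $Oa\subset[O]_a$. Call a pair of open sets $(O,O')$ \emph{linked} if $[O]_a\cap[O']_b\neq\emptyset$. By density, $(P,P)$ is linked.

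Let $(O,O')$ be linked. The nonempty open set $[O]_a\cap[O']_b$ lies in $\overline{Oa}$, so it contains $pa$ for some $p\in O$. The pair therefore stays linked when $O$ is replaced by any open neighborhood of $p$. We can shrink $O'$ in the same way.

Alternating, we obtain linked pairs $(O_j,O'_j)$ with diameters tending to $0$, $\overline{O_{j+1}}\subset O_j$ and $\overline{O'_{j+1}}\subset O'_j$. These sets shrink to points $p,p'\in P$. By continuity, $\overline{O_ja}$ and $\overline{O'_jb}$ shrink to $pa$ and $p'b$. They intersect for every $j$, so $pa=p'b$. \eop

\noindent
\textbf{Proof of Theorems \ref{thm:marked} and \ref{thm:main}.}
By Lemmas \ref{lem:dense}, \ref{lem:local} and \ref{lem:baf}, $P$ acts transitively on $\cA$. So for $\bal,\bbe\in\cA$ there are $v\in C^1$ and $\sigma\in\oInt(\cM)$ with $v\cdot\bal=\sigma\cdot\bbe$. As shown in \S\ref{sec:group}, $v$ descends to $\cG$ and $\sigma_x\in\oInt(\cM(x))$ for almost every $x$. This proves Theorem \ref{thm:marked}. The first two components of the equation are the definition of strong cocycle conjugacy, so Theorem \ref{thm:main} follows. \eop

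\noindent
\textbf{Remark.} When $X$ is a point, the argument proves the classification of outer actions of amenable groups \cite[Theorem 3.1]{M20}, including the refinement $v_nu_\alpha(n)=\tilde\sigma(u_\beta(n))$ on which the proof in \cite{M20} depends. In particular it proves Ocneanu's uniqueness theorem for free actions on the injective factor of type II$_1$.

\end{document}
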